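\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title{Recovering a potential from the local density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real, bounded, compactly supported potential on $\RR^2$ is determined by the local density of states at a single energy on any open set in the exterior of its support. In every dimension $d\geq 2$, the potential is determined by the density of the ideal Fermi gas at one positive temperature on such a set. This is a local form of the Hohenberg--Kohn--Mermin theorem for non-interacting particles.
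\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and let $\mc{V}$ be the space of real, bounded, compactly supported functions on $\RR^d$. We think of $V\in\mc{V}$ as an impurity, and we write $H_V=-\Delta+V$. Two densities are attached to this operator. The \emph{local density of states} at energy $E>0$ is the diagonal of the kernel of the spectral measure,
\begin{equation}\label{defrho}
\rho_V(E,x)=\frac{1}{2\pi i}\Big((H_V-E-i0)^{-1}-(H_V-E+i0)^{-1}\Big)(x,x).
\end{equation}
The \emph{density of the ideal Fermi gas} at inverse temperature $\beta\in(0,\infty)$ and chemical potential $\mu\in\RR$ is
\begin{equation}\label{defn}
n_V(\beta,\mu,x)=\big(1+e^{\beta(H_V-\mu)}\big)^{-1}(x,x).
\end{equation}
Both are constant when $V=0$. An impurity surrounds itself with a pattern of standing waves, the Friedel oscillations \cite{Fr}. For a two-dimensional electron gas, $\rho_V$ is what a scanning tunnelling microscope records \cite{TH,CLE}. We ask whether this pattern, observed away from the impurity, determines $V$.

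Two classical results come close to this question. The first is that the scattering amplitude at one energy determines $V$ \cite{No,Bu,BIY}. The amplitude is encoded in the kernel of the spectral measure at \emph{pairs} of exterior points, which is a function of $2d$ variables. The diagonal depends on only $d$ variables, as $V$ does, and its leading term at infinity contains only the backscattering amplitude. The second is the theorem of Hohenberg and Kohn \cite{HK}, extended to positive temperature by Mermin \cite{Mer}, that the equilibrium density of a quantum system determines the external potential. Its proof integrates the difference of two densities against the difference of the potentials, so it gives nothing if the density is known only where the potentials vanish.

We show that the diagonal is nevertheless enough. Given $V_1,V_2\in\mc{V}$, we call $U$ an \emph{exterior set} if it is a non-empty open subset of the unbounded component of $\RR^d\setminus(\supp V_1\cup\supp V_2)$. It may be as small and as distant as we like.

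\begin{theorem}\label{main1}
Let $V_1,V_2\in\mc{V}$, let $U$ be an exterior set, and suppose that for one energy $E>0$
\[
\rho_{V_1}(E,x)=\rho_{V_2}(E,x)\quad\text{for all }x\in U.
\]
If $d=2$, then $V_1=V_2$. The same holds for $d\geq3$ if one of the two potentials is radial about some point.
\end{theorem}

At positive temperature we need no restriction on the dimension, and the state of the gas need not be known in advance.

\begin{theorem}\label{main2}
Let $d\geq2$, let $V_1,V_2\in\mc{V}$, and let $U$ be an exterior set. Suppose that for some $\beta_1,\beta_2\in(0,\infty)$ and $\mu_1,\mu_2\in\RR$
\[
n_{V_1}(\beta_1,\mu_1,x)=n_{V_2}(\beta_2,\mu_2,x)\quad\text{for all }x\in U.
\]
Then $V_1=V_2$. If this potential is not zero, then also $\beta_1=\beta_2$ and $\mu_1=\mu_2$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{main2} uses only that the difference of the two densities is $O(e^{-N|x|})$ at infinity for every $N$. In particular, the disturbance of the gas by a non-zero impurity never decays faster than every exponential.
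\end{remark}

\begin{remark}
There is no such local theorem for the ground state of one particle. Let $V\in\mc{V}$ be smooth, with a normalized ground state $\psi>0$ of energy $E<0$. Change $\psi$ inside a ball to another smooth, positive, normalized function $\tilde\psi$. Then $\tilde\psi$ is the ground state of the potential $E+\Delta\tilde\psi/\tilde\psi\in\mc{V}$, which differs from $V$. The two densities agree outside the ball.
\end{remark}

\begin{remark}
Two cases are not settled here. We do not know whether Theorem \ref{main1} holds for all pairs of potentials when $d\geq3$, nor whether Theorem \ref{main2} holds at zero temperature.
\end{remark}

\subsection{Outline of the proof and previous results}

Outside the support of $V$, both densities can be written in terms of the function
\[
w_V(k,x)=\big((H_0-k^2)^{-1}-(H_V-k^2)^{-1}\big)(x,x).
\]
Up to constants, $\rho_V$ is its imaginary part at one real $k$. The density $n_V$ is a sum of its real parts over a sequence of complex $k$, whose squares are the Matsubara energies \cite{Ma}. These formulas are established in Section \ref{sec:densities}.

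The function $w_V(k,\cdot)$ satisfies no differential equation that we can use, so Rellich's lemma does not apply to it. In Section \ref{sec:separation} we prove a substitute. On each ray, $w_V$ is $e^{2ikr}$ times a function of $r$ that is bounded and holomorphic in a sector of opening greater than $\pi$. The Phragm\'en--Lindel\"of principle then separates the outgoing term from its incoming conjugate. It also separates terms with different rates of decay, so that the Matsubara terms can be read off from their sum one after another.

In Section \ref{sec:amplitude} we integrate $w_V$ over complex hyperplanes. The result is a Laplace transform, from which we recover the mean of the scattering amplitude over all pairs of directions with a given momentum transfer. In the plane there are two such pairs, and reciprocity makes their amplitudes equal. The whole amplitude is therefore determined, and Theorem \ref{main1} reduces to the fixed energy problem. For $d\geq3$ we combine the means with the optical theorem. This is done in Section \ref{sec:fixed}. In Section \ref{sec:temperature} we continue analytically from the Matsubara energies to large energies, where the means converge to the Fourier transform of $V$. That last step is the classical Born limit \cite{Fa}.

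Local versions of the Hohenberg--Kohn theorem were given by Riess and M\"unch \cite{RM} and by Mezey \cite{Mez} for Coulomb systems. They rest on the analyticity of the density away from the nuclei, for which see \cite{FHHS}: the density is continued to almost all of space, and the global theorem is applied. For bounded potentials no continuation into the support is available. Rigorous global theorems, including positive temperature, can be found in Garrigue \cite{Ga}.

The recovery of $V$ from the spectral measure at one energy was studied by Agaltsov, Hohage and Novikov \cite{AHN}. They use the kernel at all pairs of points of an enclosing surface and prove uniqueness near potentials satisfying a spectral condition. We use only the diagonal, but on an open set. Diagonal data on an open set at one frequency were recently used by Liu \cite{Li} to determine a sound-soft cavity, through the blow-up of the regular part of the Green function at the boundary. A bounded potential produces no such blow-up in the plane, and its interior cannot be reached by analytic continuation. For the related backscattering problem, which uses all frequencies, see Rakesh and Uhlmann \cite{RU}. We know of no earlier uniqueness theorem for general potentials from either \eqref{defrho} at one energy or \eqref{defn} on an exterior set.

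\section{The densities outside the support}\label{sec:densities}

Throughout, $B=\{|y|<R\}$ is a ball containing the supports of the potentials under consideration, and $\langle u,v\rangle=\int uv$ is the \emph{bilinear} pairing. The wave number ranges over
\[
\mc{K}=\{k\in\CC:\ \Re k>0,\ \Im k\geq0\},
\]
and we put $\kappa=-ik$, so that $-\pi/2\leq\arg\kappa<0$.

\subsection{The resolvent}

For $k\in\mc{K}$ let $R_V(k)=(H_V-k^2)^{-1}$. For real $k$ this is the limit from $\Im k>0$, which exists as a map $L^2_{\rm comp}\to L^2_{\rm loc}$ by the limiting absorption principle \cite{Ag} and the absence of positive eigenvalues. The kernel of $R_0(k)$ is $G_k(x-y)$, where
\[
G_k(x)=\kappa^{d-2}g(\kappa|x|),\qquad g(s)=(2\pi)^{-d/2}s^{1-d/2}K_{d/2-1}(s).
\]
The function $g$ is holomorphic on the Riemann surface of the logarithm. By \cite[\S10.40]{DLMF}, for each $c>0$,
\begin{equation}\label{gbound}
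|g(s)|\leq C|s|^{-\frac{d-1}{2}}e^{-\Re s}\qquad\text{if } |s|\geq c,\quad |\arg s|\leq \tfrac{11\pi}{8}.
\end{equation}

Define $T_V(k)=V-VR_V(k)V$. This is a bounded operator on $L^2(B)$, symmetric with respect to $\langle\cdot,\cdot\rangle$. The resolvent identity gives
\begin{equation}\label{Tident}
R_V=R_0-R_0T_VR_0,\qquad T_V(1+R_0V)=V=(1+VR_0)T_V,
\end{equation}
and the spectral theorem gives
\begin{equation}\label{Tbound}
\|T_V(k)-V\|\leq \frac{\|V\|_\infty^2}{\Im k^2}\qquad\text{if }\Im k>0.
\end{equation}

For any bounded operator $A$ on $L^2(B)$ we set
\begin{align}
w_A(k,x)&=\big\langle G_k(x-\cdot),\,A\,G_k(x-\cdot)\big\rangle, && |x|>R,\label{defw}\\
F_A(k,\zeta,\zeta')&=\big\langle e^{-ik\zeta\cdot y},\,A\,e^{-ik\zeta'\cdot y}\big\rangle, && \zeta,\zeta'\in\CC^d.\label{defF}
\end{align}
When $A=T_V(k)$ we write $w_V$ and $F_V$. In that case \eqref{defw} involves only points of $\supp V$, so $w_V$ is defined and real analytic on $\RR^d\setminus\supp V$. By \eqref{Tident} it is the diagonal of the kernel of $R_0-R_V$. For real $k$ and unit vectors $\theta,\theta'$, the number $F_V(k,\theta,-\theta')$ is a constant multiple of the scattering amplitude. From \eqref{gbound},
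\begin{equation}\label{wbound}
|w_A(k,x)|\leq C\|A\|\,|k|^{d-3}e^{-2(|x|-R)\Im k}\qquad\text{for }|x|\geq R+1,
\end{equation}
with $C$ uniform for $|k|$ bounded below.

\subsection{Formulas for $\rho_V$ and $n_V$}

Since $H_V$ is real, the kernels of the two resolvents in \eqref{defrho} are complex conjugate. Hence
\begin{equation}\label{rhoformula}
\rho_V(k^2,x)=\rho_0(k^2)-\frac1\pi\Im w_V(k,x),\qquad k>0,\quad x\notin\supp V.
\end{equation}

The operator in \eqref{defn} has a continuous kernel \cite[\S B.7]{Si}. Let
\[
Z(\beta,\mu)=\Big\{\mu+\frac{(2m+1)\pi i}{\beta}:\ m=0,1,2,\dots\Big\}.
\]
For $\Im z>0$ we take $\sqrt z\in\mc{K}$. As $z$ runs through $Z(\beta,\mu)$, the numbers $\Im\sqrt z$ are strictly increasing and comparable to $(m+1)^{1/2}$, and so to $|\sqrt z|$.

\begin{lemma}\label{matsubara}
The function $n_V(\beta,\mu,\cdot)$ is real analytic on $\RR^d\setminus\supp V$, and there
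\begin{equation}\label{nformula}
n_V(\beta,\mu,x)=n_0(\beta,\mu)+\frac2\beta\sum_{z\in Z(\beta,\mu)}\Re w_V(\sqrt z,x).
\end{equation}
For each $b\geq0$ there is a constant $C_b$ such that
\begin{equation}\label{tail}
\sum_{z\in Z(\beta,\mu),\ \Im\sqrt z\geq b}|w_V(\sqrt z,x)|\leq C_b\,e^{-2b|x|},\qquad |x|\geq R+1.
\end{equation}
\end{lemma}

\begin{proof}
The partial fraction expansion of $\tanh$ reads
\[
\frac{1}{1+e^{\beta(E-\mu)}}=\frac12-\frac2\beta\sum_{z\in Z(\beta,\mu)}\Re\frac1{E-z},\qquad E\in\RR.
\]
For fixed $E$ all terms have the same sign, so the partial sums are uniformly bounded. The series therefore converges strongly when $E$ is replaced by $H_V$ or $H_0$. By \eqref{Tident}, the difference of the two Fermi operators has, away from $\supp V$, the distribution kernel
\begin{equation}\label{kernelsum}
\frac2\beta\sum_{z\in Z(\beta,\mu)}\Re\big\langle G_{\sqrt z}(x-\cdot),\,T_V(\sqrt z)\,G_{\sqrt z}(x'-\cdot)\big\rangle .
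\end{equation}
The operators $T_V(\sqrt z)$ are uniformly bounded by \eqref{Tbound}.

Fix $x_0\notin\supp V$. If $x$ is in a small complex neighbourhood of $x_0$ and $y\in\supp V$, then $s=((x-y)\cdot(x-y))^{1/2}$ has real part bounded below and imaginary part as small as we wish. For $\kappa=-i\sqrt z$ we have $\Re\kappa\geq c|\kappa|$, and so $\Re(\kappa s)\geq c'|\kappa|$. By \eqref{gbound}, the pairings in \eqref{kernelsum} are $O(e^{-c''\sqrt m})$, uniformly for $x,x'$ in such neighbourhoods. The sum is thus real analytic, and setting $x'=x$ gives \eqref{nformula}.

Finally, \eqref{tail} follows from \eqref{wbound}, because
\[
e^{-2(|x|-R)\Im k}\leq e^{-2\Im k}\,e^{-2b(|x|-R-1)}
\]
when $\Im k\geq b$ and $|x|\geq R+1$.
\end{proof}

\section{Separation of outgoing and incoming terms}\label{sec:separation}

We first continue $w_A$ in the radial variable. Put $R_1=100R$ and
\[
\Sigma=\{R_1+\zeta:\ \zeta=0\text{ or }|\arg\zeta|\leq 3\pi/4\}.
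\]
For $r\in\Sigma$ we have $|r|\geq R_1/\sqrt2$ and $|\arg r|\leq3\pi/4$. For $\theta\in S^{d-1}$ and $y\in B$, the function
\begin{equation}\label{defs}
s(r,y)=r\Big(1-\frac{2\theta\cdot y}{r}+\frac{|y|^2}{r^2}\Big)^{1/2}
\end{equation}
is holomorphic in $r$ near $\Sigma$ and equals $|r\theta-y|$ for real $r$. It satisfies $s=r+O(R)$ and $|\arg s-\arg r|\leq\pi/8$. Thus $|\arg(\kappa s)|\leq 11\pi/8$. Replacing $G_k(r\theta-y)$ by $\kappa^{d-2}g(\kappa s(r,y))$ in \eqref{defw} and using \eqref{gbound}, we find that
\begin{equation}\label{defa}
w_A(k,r\theta)=e^{2ikr}a(r),\qquad\text{with $a$ holomorphic and bounded on }\Sigma.
\end{equation}

\begin{prop}\label{separation}
Let $k_1,\dots,k_N\in\mc{K}$ be distinct, with the same imaginary part $b$. Let $A_1,\dots,A_N$ be bounded operators on $L^2(B)$. Suppose that, for some $\delta>0$,
\[
\Re\sum_{j=1}^N w_{A_j}(k_j,x)=O\big(e^{-(2b+\delta)|x|}\big)\qquad\text{as }|x|\to\infty.
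\]
Then $w_{A_j}(k_j,x)=0$ for all $j$ and all $|x|>R$.
\end{prop}

\begin{proof}
Let $\sigma_j=\Re k_j$, numbered so that $\sigma_1>\dots>\sigma_N>0$. By induction on $N$ it is enough to treat $j=1$. Fix $\theta$, define $a_j$ by \eqref{defa}, and put $a_j^*(r)=\overline{a_j(\bar r)}$. Consider
\[
h(r)=a_1(r)+\sum_{j\geq2}e^{-2i(\sigma_1-\sigma_j)r}a_j(r)+\sum_{j\geq1}e^{-2i(\sigma_1+\sigma_j)r}a_j^*(r).
\]
For real $r$ this equals $2e^{2br-2i\sigma_1r}\Re\sum_jw_{A_j}(k_j,r\theta)$, so $h(r)=O(e^{-\delta r})$.

Each exponential in the formula for $h$ has the form $e^{-icr}$ with $c>0$. In the quadrant $Q=\{\Re r\geq R_1,\ \Im r\leq0\}\subset\Sigma$ we therefore have
\begin{equation}\label{hminusa}
|h(r)-a_1(r)|\leq Ce^{-c|\Im r|}
\end{equation}
for some $c>0$. In particular $h$ is bounded in $Q$. The function $e^{\delta r}h(r)$ is of exponential type in $Q$ and bounded on both sides of $Q$. By the Phragm\'en--Lindel\"of principle it is bounded in $Q$. Together with \eqref{hminusa}, this shows that $a_1$ decays exponentially along the ray $R_1+e^{-i\pi/4}\RR_+$.

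Now let $u(\zeta)=a_1(R_1+\zeta^{3/2})$. This function is bounded and holomorphic for $\Re\zeta>0$, and continuous up to the imaginary axis. It is $O(\exp(-c|\zeta|^{3/2}))$ on the ray $\arg\zeta=-\pi/6$. For any $L>0$, the function $e^{L\zeta}u(\zeta)$ is bounded on that ray and on the imaginary axis. The ray divides the half-plane into two sectors of opening less than $\pi$, so $e^{L\zeta}u(\zeta)$ is bounded in the half-plane, by Phragm\'en--Lindel\"of again. It is then bounded by its supremum on the imaginary axis, which gives
\[
|u(\zeta)|\leq\|u\|_\infty\, e^{-L\Re\zeta}.
\]
Letting $L\to\infty$ we get $a_1=0$. Thus $w_{A_1}(k_1,\cdot)$ vanishes for $|x|\geq R_1$, and by analyticity for $|x|>R$.
\end{proof}

\section{From the diagonal to the scattering amplitude}\label{sec:amplitude}

For $\omega\in S^{d-1}$ let $S_\omega$ be the unit sphere of $\omega^\perp$. When $d=2$ it consists of two points and carries the counting measure. For $t\in\CC$ define
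\begin{equation}\label{defM}
M_A(k,\omega,t)=\int_{S_\omega}F_A\big(k,\ \omega\cos t+\eta\sin t,\ \omega\cos t-\eta\sin t\big)\,d\eta .
\end{equation}
This is an entire function of $t$. For real $k$ and $t$, the pairs of directions in \eqref{defM} all have the same momentum transfer $2k\omega\cos t$.

\begin{prop}\label{means}
Let $k\in\mc{K}$ and let $A$ be bounded on $L^2(B)$. If $w_A(k,x)=0$ for $|x|>R$, then $M_A(k,\omega,t)=0$ for all $\omega\in S^{d-1}$ and all $t\in\CC$.
\end{prop}

\begin{proof}
We first rotate the radial variable, so that the kernels decay exponentially even when $k$ is real. Let $\Gamma(X)=g((X\cdot X)^{1/2})$, with the principal branch of the root. This is the kernel of $(1-\Delta)^{-1}$, extended holomorphically.

The function $a$ in \eqref{defa} vanishes for real $r$, hence on all of $\Sigma$. Given $X\in\RR^d$ with $|X|$ large, take $\theta=X/|X|$ and $r=|X|/\kappa$. Then $0<\arg r\leq\pi/2$ and $r\in\Sigma$. By \eqref{defs},
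\[
\kappa s(r,y)=\big((X-\kappa y)\cdot(X-\kappa y)\big)^{1/2}.
\]
Writing $\Gamma_X(y)=\Gamma(X-\kappa y)$, we conclude that
\begin{equation}\label{rotated}
\langle\Gamma_X,A\Gamma_X\rangle=0\qquad\text{for all large }X\in\RR^d.
\end{equation}

Fix $\omega$ and write $X=\tau\omega+X'$, with $X'\in\omega^\perp$ and $\tau$ large. For $\xi\in\omega^\perp$ put $\la=(1+|\xi|^2)^{1/2}$. Taking the Fourier transform along $\omega^\perp$ gives Weyl's plane wave representation
\[
\Gamma(X-Y)=(2\pi)^{1-d}\int_{\omega^\perp}e^{i\xi\cdot X'-\la\tau}\,e^{(\la\omega-i\xi)\cdot Y}\,\frac{d\xi}{2\la}
\]
for real $Y$ with $Y\cdot\omega<\tau$. Both sides are holomorphic in $Y\in\CC^d$ for $|Y|<\tau/10$, since $|\la\omega-i\xi|\leq\sqrt2\,\la$. We may therefore put $Y=\kappa y=-iky$ with $y\in B$.

This exhibits $X'\mapsto\Gamma_X$ as the Fourier transform of a Schwartz function of $\xi$ with values in $L^2(B)$. Integrate \eqref{rotated} over $X'$ and use Parseval's formula. For all large $\tau$ we obtain
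\[
\int_{\omega^\perp}e^{-2\la\tau}F_A(k,\la\omega-i\xi,\la\omega+i\xi)\,\frac{d\xi}{\la^2}=0 .
\]
In the coordinates $\xi=-\eta\sinh v$, with $\eta\in S_\omega$ and $v>0$, we have $\la=\cosh v$, and this becomes
\[
\int_0^\infty e^{-2\tau\cosh v}\,M_A(k,\omega,iv)\,\frac{(\sinh v)^{d-2}}{\cosh v}\,dv=0 .
\]
Here $|M_A(k,\omega,iv)|\leq Ce^{C\cosh v}$. Uniqueness for the Laplace transform, in the variable $\cosh v$, shows that $M_A(k,\omega,iv)=0$ for $v>0$. Since $M_A$ is entire in $t$, it vanishes identically.
\end{proof}

\section{Uniqueness at a fixed energy}\label{sec:fixed}

\subsection{The full amplitude}

We use the following theorem. Let $D\subset\RR^d$ be a ball and let $q_1,q_2\in L^\infty(D)$. If the $H^1(D)$ solutions of $(-\Delta+q_1)u=0$ and of $(-\Delta+q_2)u=0$ have the same set of Cauchy data on $\partial D$, then $q_1=q_2$. For $d\geq3$ this is due to Sylvester and Uhlmann \cite{SU}; see \cite{NSU,No} for bounded potentials. For $d=2$ it is \cite[Theorem 2.2]{BIY}, which builds on Bukhgeim \cite{Bu}. The next lemma is a well-known consequence, and we include the reduction for completeness.

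\begin{lemma}\label{fullamplitude}
Let $k>0$ and $V_1,V_2\in\mc{V}$. If $F_{V_1}(k,\theta,\theta')=F_{V_2}(k,\theta,\theta')$ for all $\theta,\theta'\in S^{d-1}$, then $V_1=V_2$.
\end{lemma}

\begin{proof}
Write $T_j=T_{V_j}(k)$. Expansion in spherical harmonics shows that any solution of $(\Delta+k^2)\varphi=0$ near $\overline B$ is a uniform limit on $\overline B$ of linear combinations of the plane waves $e^{-ik\theta\cdot y}$. The hypothesis therefore gives $\langle\varphi',(T_1-T_2)\varphi\rangle=0$ for any two such solutions $\varphi,\varphi'$.

Let $D=\{|x|<2R\}$ and let $u_1\in H^1(D)$ solve $(H_{V_1}-k^2)u_1=0$. Then $\varphi=u_1+R_0V_1u_1$ solves the free equation in $D$. By \eqref{Tident} we have $T_1\varphi=V_1u_1$, so $u_1=\varphi-R_0T_1\varphi$. By \eqref{Tident} again, $u_2=\varphi-R_0T_2\varphi$ solves $(H_{V_2}-k^2)u_2=0$ in $D$. For $R<|x|<2R$,
\[
u_2(x)-u_1(x)=\big\langle G_k(x-\cdot),(T_1-T_2)\varphi\big\rangle=0 .
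\]
Exchanging the indices, we see that the two sets of Cauchy data coincide.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $k=\sqrt E$ and $A=T_{V_1}(k)-T_{V_2}(k)$. We drop $k$ from the notation. By \eqref{rhoformula} and analyticity, $\Im w_A(x)=0$ for $|x|>R$. Proposition \ref{separation}, applied with $N=1$ to the operator $-iA$, gives $w_A=0$ there. By Proposition \ref{means},
\begin{equation}\label{Mzero}
M_A(\omega,t)=0\qquad\text{for all }\omega\text{ and }t.
\end{equation}
By Lemma \ref{fullamplitude}, it remains to show that $F_A=F_{V_1}-F_{V_2}$ vanishes on $S^{d-1}\times S^{d-1}$.

\medskip
\noindent\textbf{The plane.} Let $d=2$. Any pair of unit vectors can be written as
\[
\theta=\omega\cos t+\eta\sin t,\qquad \theta'=\omega\cos t-\eta\sin t,
\]
with $\eta\in S_\omega$ and $t$ real. Then \eqref{Mzero} says that $F_A(\theta,\theta')+F_A(\theta',\theta)=0$. Since $A$ is symmetric, the two terms are equal. Hence $F_A(\theta,\theta')=0$.

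\medskip
\noindent\textbf{Higher dimensions.} Let $d\geq3$. After a translation we may assume that $V_1$ is radial about the origin. Integrating \eqref{Mzero} over $\omega$ shows that $F_A$ has mean zero on each orbit $\{\theta\cdot\theta'=\cos2t\}$ of $O(d)$ in $S^{d-1}\times S^{d-1}$. The function $F_{V_1}$ is constant on these orbits. Thus $F_A$ is orthogonal to $F_{V_1}$ in $L^2(S^{d-1}\times S^{d-1})$, and
\begin{equation}\label{pythagoras}
\|F_{V_2}\|_{L^2}^2=\|F_{V_1}\|_{L^2}^2+\|F_A\|_{L^2}^2 .
\end{equation}

Next we recall the optical theorem. For $V\in\mc{V}$ let $\varphi=e^{ik\theta\cdot y}$, $f=T_V\varphi$ and $u=\varphi-R_0f$, so that $f=Vu$ by \eqref{Tident}. Then
\[
F_V(\theta,-\theta)=\langle\bar\varphi,f\rangle=\langle\bar u,Vu\rangle+\langle\overline{R_0f},f\rangle .
\]
The first term on the right is real. Also $\Im G_k(x)=c\int_{S^{d-1}}e^{ik\theta'\cdot x}d\theta'$, where $c>0$ depends only on $k$ and $d$. It follows that
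\[
\Im F_V(\theta,-\theta)=-c\int_{S^{d-1}}|F_V(\theta',-\theta)|^2\,d\theta',
\]
and hence
\[
\|F_V\|_{L^2}^2=-\frac1c\,\Im\int_{S^{d-1}}F_V(\theta,-\theta)\,d\theta .
\]
The pairs $(\theta,-\theta)$ form the orbit with $t=\pi/2$, on which $F_A$ has mean zero. So $\|F_{V_1}\|_{L^2}=\|F_{V_2}\|_{L^2}$, and \eqref{pythagoras} gives $F_A=0$. \qed

\section{Uniqueness at positive temperature}\label{sec:temperature}

\subsection{From a sequence of complex energies to the potential}

\begin{prop}\label{sequence}
Let $V_1,V_2\in\mc{V}$, and let $Z'$ be a subset of some $Z(\beta,\mu)$ with $\sum_{z\in Z'}|z|^{-1}=\infty$. Suppose that $w_{V_1}(\sqrt z,x)=w_{V_2}(\sqrt z,x)$ for all $z\in Z'$ and $|x|>R$. Then $V_1=V_2$.
\end{prop}

\begin{proof}
Put $A(k)=T_{V_1}(k)-T_{V_2}(k)$ and fix $x$ with $|x|\geq R+1$. The function
\[
z\longmapsto (z+i)^{-d}\,w_{A(\sqrt z)}(\sqrt z,x)
\]
is holomorphic for $\Im z>0$. By \eqref{Tbound} and \eqref{wbound} it is bounded for $\Im z>1$. It vanishes on $Z'$, which lies on a vertical line and violates the Blaschke condition for that half-plane. It is therefore identically zero. By analyticity in $x$ and Proposition \ref{means},
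\begin{equation}\label{Mallk}
M_{A(k)}(k,\omega,t)=0\qquad\text{whenever }\Re k>0,\ \Im k>0.
\end{equation}

Let $q\in\RR^d\setminus\{0\}$ and $\omega=q/|q|$. Take $k=\sigma+i$ with $\sigma\to+\infty$, and choose $t\in\CC$ with $2k\cos t=|q|$. Then $p=k\sin t$ satisfies $p^2=k^2-|q|^2/4$, so $|\Im p|\leq2$ for large $\sigma$. The two exponentials that occur in \eqref{defM} are
\[
e^{-iq\cdot y/2-ip\eta\cdot y}\qquad\text{and}\qquad e^{-iq\cdot y/2+ip\eta\cdot y}.
\]
They are bounded on $B$ uniformly in $\sigma$ and $\eta$, and their product is $e^{-iq\cdot y}$. By \eqref{Tbound}, $A(k)=V_1-V_2+O(1/\sigma)$ in operator norm. Letting $\sigma\to\infty$ in \eqref{Mallk} gives
\[
\int(V_1-V_2)(y)\,e^{-iq\cdot y}\,dy=0 .
\]
Since $q\neq0$ is arbitrary, $V_1=V_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $Z_j=Z(\beta_j,\mu_j)$ and $Z=Z_1\cup Z_2$. For $z\in Z$ define
\[
A_z=\frac{2}{\beta_1}\mathbf 1_{Z_1}(z)\,T_{V_1}(\sqrt z)-\frac{2}{\beta_2}\mathbf 1_{Z_2}(z)\,T_{V_2}(\sqrt z).
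\]
By Lemma \ref{matsubara}, the difference of the two densities is real analytic outside the supports. It vanishes on $U$, and hence for $|x|>R$. By \eqref{nformula}, the sum $\sum_{z\in Z}\Re w_{A_z}(\sqrt z,x)$ is then constant for $|x|>R$. By \eqref{tail} it tends to zero at infinity. Thus
\begin{equation}\label{sumzero}
\sum_{z\in Z}\Re w_{A_z}(\sqrt z,x)=0,\qquad |x|>R.
\end{equation}

We claim that
\begin{equation}\label{termzero}
w_{A_z}(\sqrt z,x)=0\qquad\text{for all }z\in Z\text{ and }|x|>R.
\end{equation}
Let $b_1<b_2<\cdots$ be the values of $\Im\sqrt z$ on $Z$. Each is taken at most twice. Suppose that \eqref{termzero} is known when $\Im\sqrt z<b_m$; for $m=1$ this is no assumption. Then \eqref{sumzero} and \eqref{tail} give
\[
\Re\sum_{\Im\sqrt z=b_m}w_{A_z}(\sqrt z,x)=O\big(e^{-2b_{m+1}|x|}\big).
\]
Proposition \ref{separation} now yields \eqref{termzero} when $\Im\sqrt z=b_m$. The claim follows by induction.

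If $(\beta_1,\mu_1)=(\beta_2,\mu_2)$, then \eqref{termzero} is the hypothesis of Proposition \ref{sequence} with $Z'=Z_1$. So $V_1=V_2$.

Suppose instead that $(\beta_1,\mu_1)\neq(\beta_2,\mu_2)$, and number the two systems so that $\beta_1\geq\beta_2$. If $\mu_1\neq\mu_2$, then $Z_1$ and $Z_2$ are disjoint. If $\mu_1=\mu_2$, then the spacing of $Z_1$ is strictly smaller than that of $Z_2$, so no two consecutive points of $Z_1$ both lie in $Z_2$. In either case $Z'=Z_1\setminus Z_2$ satisfies $\sum_{z\in Z'}|z|^{-1}=\infty$.

For $z\in Z'$, equation \eqref{termzero} says that $w_{V_1}(\sqrt z,x)=0$ for $|x|>R$. Proposition \ref{sequence}, applied to $V_1$ and the zero potential, gives $V_1=0$. Then \eqref{termzero} says that $w_{V_2}(\sqrt z,x)=0$ for all $z\in Z_2$ and $|x|>R$, so $V_2=0$ as well. Hence the parameters can differ only when both potentials vanish. \qed

\end{document}
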